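\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lf}[1]{\textbf{#1}}
\newcommand{\wand}{\mathbin{-\mkern-6mu*}}
\newcommand{\dnaw}{\mathbin{*\mkern-6mu-}}
\newcommand{\mtop}{\top^{*}}
\newcommand{\Interp}[1]{\llbracket #1\rrbracket}
\newcommand{\At}{\mathbb{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Heap}{\mathcal{H}}
\newcommand{\Calc}{\mathcal{C}}
\newcommand{\wt}{\mathsf{t}}
\newcommand{\wl}{\mathsf{l}}
\newcommand{\pp}{\mathrm{p}}
\newcommand{\pq}{\mathrm{q}}
\newcommand{\pr}{\mathrm{r}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Short}{\mathrm{Short}}
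\newcommand{\Trace}{\mathrm{Trace}}

\title{Separation Logics and Relevant Logics over Constant Domains\\
Are Not Finitely Axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An assertion of Separation Logic is evaluated at a store and a resource, and its
quantifiers range over values that do not depend on the resource. The Hilbert
systems for first-order bunched logics are known to be complete for more liberal
structures, namely hyperdoctrines and indexed frames. We determine whether they
can be made complete for store models. For the layered graph logics, whose
composition is not associative, the constant-domain axiom suffices. For \lf{BI}
and Boolean BI (\lf{BBI}), no finite set of sound axiom schemes and rules
suffices, even if all propositional laws are granted and schemes may be
instantiated at tuples of variables. The same is true of every class of resource
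models that contains the heaps with tree-share permissions, read classically or
intuitionistically. The argument also shows that the constant-domain semantics of
the relevant logics \lf{R}, \lf{E} and \lf{T} is not finitely axiomatizable, so
the incompleteness that Fine published in 1989 has no finite repair. The basic
relevant logic \lf{BQ}, in contrast, is complete.
\end{abstract}

\section{Introduction}

\subsection{Background}

O'Hearn \& Pym's logic \lf{BI}~\cite{OP99} and its Boolean variant \lf{BBI}
describe resources that can be combined and divided. Their first-order versions
provide the assertions of Separation Logic~\cite{IO01,Rey02}. An assertion is
evaluated at a store, which gives values to the variables, and a resource, such as
a heap. The multiplicative connectives vary the resource and keep the store fixed,
and the quantifiers do the opposite. We call a model of this form a \emph{store
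model}, whatever its frame of resources. In the vocabulary of modal logic it is a
Kripke model with a constant domain.

The completeness theorems for the first-order Hilbert systems concern other
structures. Biering et al.~\cite{BBT05} use hyperdoctrines. Docherty \&
Pym~\cite{DP19} dualize these and obtain completeness for \emph{indexed frames},
which have a separate frame for each context of variables. A store model is the
special case in which each of those frames is the product of a set of stores with
one fixed frame. Docherty \& Pym ask how far their theory can be confined to the
models that Separation Logic uses, and how it compares with the established
semantics of other non-classical predicate logics. Both questions lead to the
problem of axiomatizing the store models.

That problem is older than bunched logic. Routley \& Meyer~\cite{RM73} proposed
the same semantics for the quantified relevant logic \lf{RQ}, with relevant
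implication in the role of the magic wand. Fine~\cite{Fin89} found a formula that
is valid in it but is not a theorem of \lf{RQ}. Completeness was regained by
changing the semantics, first by Fine~\cite{Fin88} and later by Mares \&
Goldblatt~\cite{MG06}. To our knowledge it has remained open whether one could
instead keep the semantics and add finitely many axioms. Computability is no
obstacle: the frames are defined by first-order conditions, so the valid formulas
are recursively enumerable.

\subsection{Contributions}

Our main result, Theorem~\ref{thm:main}, is that finitely many axioms never
suffice. We exhibit sequents $\Phi_1,\Phi_2,\dots$, built from
$\land,\lor,\wand,\forall$ and $\exists$ alone, that hold in every store model
over a BI frame. A sound calculus with finitely many first-order schemes and rules
derives only finitely many of them. The calculus may have infinitely many
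propositional rules, and its schemes may be instantiated at tuples of variables or
at higher types. The result therefore covers the typed systems interpreted in
hyperdoctrines. It holds as well for any class of frames containing the heaps with
tree-share permissions (Theorem~\ref{thm:heaps}), hence for partial commutative
monoids, for separation algebras, and for every separation theory of Brotherston
\& Villard~\cite{BV14}. For relevant logic it gives a negative answer to the
question above, from \lf{TW} up to \lf{R} and \lf{KR}
(Corollary~\ref{cor:relevant}).

We complement this with a positive result for logics without associativity. With
the constant-domain axiom, the first-order layered graph logics are complete for
store models (Theorem~\ref{thm:lgl}), and the same proof applies to the basic
relevant logic \lf{BQ} (Theorem~\ref{thm:bq}). The Boolean case can also be
obtained by Thomason's method for modal logic~\cite{Tho70}. Without Boolean
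negation, Restall's completeness proof for unary modalities~\cite{Res05} uses both
intuitionistic implication and subtraction, whereas ours needs neither.
Completeness for weak relevant logics was claimed by Routley~\cite{Rou80}; we do
not rely on his argument.

The closest earlier work is Fine's. The sequent $\Phi_1$ is a variant of his
formula, and its validity is proved by his argument. Shehtman \&
Skvortsov~\cite{SS90} and Cresswell~\cite{Cre95} give related incompleteness
theorems for intermediate and modal logics. These results concern particular
systems, and ours concerns all finite extensions at once. Jipsen~\cite{Jip04}
showed that the complex algebras of commutative semigroups are not finitely based.
That is a propositional phenomenon, and we exclude it by granting every
propositional law. Complete systems that add names for resources are
known~\cite{BV14,HT16}, and they lie outside the scope of our theorem.

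The proof combines several existing tools. We refute $\Phi_m$ in a permutation
model in the style of nominal sets~\cite{Pit13}. Its frame encodes the
pointer-chasing problem of communication complexity~\cite{PS84,NW93}. As in Monk's
theorem on relation algebras~\cite{Mon64}, the defect of these models disappears in
an ultraproduct. We extract a store model from the ultraproduct by the method of
Rasiowa \& Sikorski~\cite{RS50}, and its frame has a local form of the flexible
atoms used by Comer~\cite{Com84}.

\subsection{Structure}

Section~\ref{sec:prelim} defines store models and calculi. Section~\ref{sec:lgl}
proves completeness for the layered graph logics. Section~\ref{sec:bi}, which does
not depend on it, proves the main theorem for \lf{(B)BI}. Section~\ref{sec:sl}
carries that theorem over to models of memory, and Section~\ref{sec:ext} treats
further connectives and the relevant logics. Section~\ref{sec:concl} lists some
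questions that remain.

\section{Preliminaries}\label{sec:prelim}

\subsection{Store Models}

We use countable many-sorted signatures of function and predicate symbols.
Formulas are given by
\begin{align*}
\varphi ::={}& P\bar t \mid t=t' \mid \top \mid \bot \mid \mtop \mid
\varphi\land\varphi \mid \varphi\lor\varphi \mid \varphi\to\varphi\\
&\mid \varphi*\varphi \mid \varphi\wand\varphi \mid \varphi\dnaw\varphi \mid
\forall v\,\varphi \mid \exists v\,\varphi ,
\end{align*}
and $\neg\varphi$ abbreviates $\varphi\to\bot$. The layered graph logics lack
$\mtop$. When composition is commutative, $\dnaw$ coincides with $\wand$ and is
dropped.

\begin{defi}[Frame]
A \emph{frame} is a structure $\X=(X,\preccurlyeq,\circ,E)$, where $\preccurlyeq$
is a preorder on a set $X$ of \emph{worlds}, $E$ is an upset and
$\circ:X^2\to\mathcal P(X)$, such that the operations
\begin{gather*}
U*V=\bigcup\{x\circ y\mid x\in U,\ y\in V\},\\
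U\wand V=\{x\mid \{x\}*U\subseteq V\},\qquad
U\dnaw V=\{x\mid U*\{x\}\subseteq V\}
\end{gather*}
take upsets to upsets. It is \emph{discrete} if $\preccurlyeq$ is equality. It is
a \emph{BI frame} if $*$ is commutative and associative on $\mathcal P(X)$, each
$x$ lies in $x\circ e$ for some $e\in E$, and $x\in y\circ e$ with $e\in E$ implies
$y\preccurlyeq x$. A \emph{BBI frame} is a discrete BI frame. \qed
\end{defi}

The frames of~\cite{DP19} take this form when their composition is replaced by its
upwards and downwards closure, which leaves their operations on upsets unchanged
\cite[Section~4]{DP19}. Every BI frame satisfies
\[
\text{(Suffixing)}\qquad t\in x\circ y\ \land\ w\in t\circ z\ \to\
\exists s\,(s\in x\circ z\ \land\ w\in y\circ s).
\]

\begin{defi}[Store Model]
A \emph{store model} on $\X$ assigns a non-empty set to each sort, a function to
each function symbol, and an upset $\Interp{P(\bar d)}$ to each predicate symbol $P$
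and each tuple $\bar d$ of the appropriate sorts. A formula whose free variables
have been given values $\bar d$ then denotes an upset $\Interp{\varphi(\bar d)}$.
Equations denote $X$ or $\emptyset$, the additive connectives are the Heyting
operations on upsets, $\mtop$ denotes $E$, the multiplicatives are as above, and
\[
\Interp{\forall v\,\varphi}=\bigcap_d\Interp{\varphi(d)},\qquad
\Interp{\exists v\,\varphi}=\bigcup_d\Interp{\varphi(d)}.
\]
We write $x\vDash\varphi(\bar d)$ for $x\in\Interp{\varphi(\bar d)}$. A sequent
$\varphi\vdash\psi$ \emph{holds} if
$\Interp{\varphi(\bar d)}\subseteq\Interp{\psi(\bar d)}$ for all $\bar d$. \qed
\end{defi}

These are the interpretations in the indexed frame $\mathrm{Store}$
of~\cite[Section~5.2]{DP19}, with an arbitrary frame in place of the heaps. From
now on `model' means store model.

\subsection{Calculi}

\begin{defi}[Rule]
A \emph{rule} consists of finitely many sequents, its premises, and one further
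sequent, its conclusion. It is \emph{true} in a model if the conclusion holds or
some premise fails. It is \emph{sound} for a class of frames if it is true in all
models on those frames. It is \emph{propositional} if it contains no terms and no
quantifiers. \qed
\end{defi}

An axiom scheme is a rule without premises. An \emph{instance} of a rule is formed
as follows. Each sort is replaced by a non-empty tuple of sorts and each variable
by a tuple of variables, so that quantifiers become blocks and equations become
conjunctions. Each function symbol is then replaced by a tuple of terms and each
predicate symbol by a formula. These terms and formulas may have further free
variables, called \emph{parameters}, which are distinct from the variables of the
rule. The usual side conditions are expressed in this way. For example,
$\forall$-introduction is the rule with premise $\pp\vdash P(v)$ and conclusion
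$\pp\vdash\forall v\,P(v)$.

\begin{defi}[Calculus]
A \emph{calculus} is a set of rules. Its derivations use instances of the rules,
renaming of bound variables, and substitution of terms for free variables. It is
\emph{essentially finite} if all but finitely many of its rules are propositional.
\qed
\end{defi}

The Hilbert systems of~\cite{DP19} are finite calculi in this sense. Rules with a
freshness condition on a \emph{predicate} symbol, or on a name for a world, are
not covered.

\section{Layered Graph Logics}\label{sec:lgl}

In this section the language has no equality. The calculus
$\mathrm{FOILGL}_{\mathrm{cd}}$ consists of the rules of first-order
intuitionistic logic, the residuation rules
\[
\alpha*\beta\vdash\gamma\quad\text{iff}\quad\alpha\vdash\beta\wand\gamma
\quad\text{iff}\quad\beta\vdash\alpha\dnaw\gamma ,
\]
and the constant-domain axiom. That axiom is the first of the following four laws,
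in which $v$ is not free in $\gamma$. The other three are derivable.
\begin{align}
\forall v(\gamma\lor\alpha)&\vdash\gamma\lor\forall v\,\alpha, &
\gamma\land\exists v\,\alpha&\vdash\exists v(\gamma\land\alpha),\label{eq:cd}\\
\forall v(\gamma\wand\alpha)&\vdash\gamma\wand\forall v\,\alpha, &
\forall v(\alpha\wand\gamma)&\vdash(\exists v\,\alpha)\wand\gamma.\label{eq:wand}
\end{align}
Adding $\neg\neg\alpha\vdash\alpha$ gives $\mathrm{FOLGL}$.

\subsection{Lifting Prime Filters}

Fix one of the two calculi and a set $\Gamma$ of sequents, and let $\vdash$ denote
derivability from $\Gamma$. For a set $C$ of new constants, a \emph{theory over
$C$} is a prime filter in the lattice of sentences over $C$. Write $Rxyz$ if
$\alpha\wand\beta\in x$ and $\alpha\in y$ imply $\beta\in z$. By residuation this
is the composition of the prime filter frame of~\cite{DP19}. It is preserved when
$x$ or $y$ shrinks and when $z$ grows.

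Let $k$ be a further constant. A theory over $C\cup\{k\}$ \emph{lifts} a theory $x$
over $C$ if its sentences without $k$ are exactly those of $x$. For a sentence
$\alpha$ over $C\cup\{k\}$, let $\forall\alpha$ and $\exists\alpha$ be the
sentences obtained by replacing $k$ with a variable and quantifying it.
Monotonicity and~\eqref{eq:wand} give
\begin{equation}\label{eq:three}
\exists(\alpha\wand\beta)\vdash\forall\alpha\wand\exists\beta,\qquad
\forall(\alpha\wand\beta)\vdash\exists\alpha\wand\exists\beta,\qquad
\forall(\alpha\wand\beta)\vdash\forall\alpha\wand\forall\beta .
\end{equation}

\begin{lem}\label{lem:updown}
Let $x$ and $y$ be theories over $C$.
\begin{enumerate}
\item If $\exists\alpha\in y$, then $y$ has a lift containing $\alpha$. If $x'$
lifts $x$ and $x\subseteq y$, then $y$ has a lift containing $x'$.
\item If $\forall\alpha\notin y$, then $y$ has a lift omitting $\alpha$. If $x'$
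lifts $x$ and $y\subseteq x$, then $y$ has a lift contained in $x'$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), suppose there is no such lift. The prime filter theorem gives
$\alpha\land\beta\vdash\gamma$, where $\beta\in y$ and $\gamma\notin y$ are
sentences over $C$, and $\alpha$ is the given sentence or a member of $x'$. In
either case $\exists\alpha\in y$. By~\eqref{eq:cd} we have
$\exists\alpha\land\beta\vdash\gamma$, so $\gamma\in y$, a contradiction. For (2)
we obtain in the same way $\beta\vdash\alpha\lor\gamma$, with $\beta$ and $\gamma$
as before and $\forall\alpha\notin y$. By~\eqref{eq:cd} we have
$\beta\vdash\forall\alpha\lor\gamma$, which contradicts the primeness of $y$.
\end{proof}

\begin{lem}[Lifting Lemma]\label{lem:lift}
Suppose that $Rxyz$ and that a lift of one of $x,y,z$ is given. Then the other two
have lifts such that the resulting triple satisfies $R$.
\end{lem}

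\begin{proof}
Say that two filters $F_1,F_2$ and an ideal $J$ are \emph{compatible} if no
$\alpha\wand\beta\in F_1$ has $\alpha\in F_2$ and $\beta\in J$. Start from
\[
F_1=\{\alpha\mid\forall\alpha\in x\},\qquad
F_2=\{\alpha\mid\forall\alpha\in y\},\qquad
J=\{\alpha\mid\exists\alpha\notin z\}.
\]
If the lift of $x$ or of $y$ is given, use it in place of $F_1$ or $F_2$
respectively. If the lift of $z$ is given, use its complement in place of $J$. In
these three cases compatibility follows from $Rxyz$ and the three
laws~\eqref{eq:three}, in that order.

By Zorn's lemma, enlarge the triple to a maximal compatible one. As in the Prime
Extension Lemma of~\cite{DP19}, its components are prime. Suppose that
$\gamma_1\lor\gamma_2\in F_1$ but neither $\gamma_i$ is in $F_1$. Using maximality
twice and combining the witnesses, we find $\delta\in F_1$, $\alpha\in F_2$ and
$\beta\in J$ with $\delta\land\gamma_i\vdash\alpha\wand\beta$ for both $i$. Then
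$\alpha\wand\beta\in F_1$, which is impossible. If instead $F_2$ contains
$\gamma_1\lor\gamma_2$ but neither disjunct, we find $\alpha\in F_2$ and
$\beta\in J$ with $(\alpha\land\gamma_i)\wand\beta\in F_1$ for both $i$. Then
$(\alpha\land(\gamma_1\lor\gamma_2))\wand\beta\in F_1$, which is again impossible.
The case of $J$ is dual, using $\alpha\wand(\beta\lor\gamma_i)$. All three are
proper, since $F_1$ contains $\bot\wand\bot$ and $\top\wand\top$ but not
$\top\wand\bot$.

Thus $F_1$, $F_2$ and the complement $\overline J$ are theories satisfying $R$.
Their restrictions to $C$ respectively contain $x$, contain $y$ and are contained
in $z$. Lemma~\ref{lem:updown} provides lifts $x'\subseteq F_1$, $y'\subseteq F_2$
and $z'\supseteq\overline J$. The given lift already satisfies its inclusion, so we
may keep it. Then $Rx'y'z'$.
\end{proof}

\subsection{Completeness for (I)LGL}

\begin{thm}[Store Completeness for (I)LGL]\label{thm:lgl}
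A sequent is derivable from $\Gamma$ in $\mathrm{FOILGL}_{\mathrm{cd}}$ iff it
holds in every model of $\Gamma$. The same is true of $\mathrm{FOLGL}$ and models
on discrete frames.
\end{thm}

\begin{proof}
Soundness is immediate. Given an underivable sequent, replace its free variables
by new constants and add a constant of each sort. Choose a theory that contains
the antecedent and omits the succedent.

We build a sequence of finite networks, starting from one node labelled by this
theory. At each stage the nodes are labelled by theories over a common set of
constants. An edge is a pair of nodes whose labels satisfy $\subseteq$, or a triple
whose labels satisfy $R$. There are two kinds of step, each concerning a node with
label $x$.
\begin{enumerate}
\item Suppose that $x$ contains $\alpha*\beta$, or omits $\alpha\to\beta$,
$\alpha\wand\beta$ or $\alpha\dnaw\beta$. The representation theorem for (I)LGL
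algebras \cite[Section~3]{DP19} says that $\gamma\mapsto\{x\mid\gamma\in x\}$ is a
homomorphism into the upsets of the frame of all theories. So there are theories
that witness this fact. Attach them to the node by one new edge whose other nodes
are new.
\item Suppose that $x$ contains $\exists v\,\alpha$ or omits $\forall v\,\alpha$.
Add a constant $k$, and use Lemma~\ref{lem:updown} to lift $x$ so that it contains
or omits $\alpha[k/v]$ accordingly. The incidence graph of nodes and edges is a
tree. We can therefore lift all the other labels, working outwards from this node
with Lemmas~\ref{lem:updown} and~\ref{lem:lift}, so that every edge is preserved.
\end{enumerate}
Lifting never changes whether an old sentence belongs to a label. Schedule the
steps so that each pair of a node and a sentence is eventually treated, and let
$X$ be the set of unions of the successive labels of a node.

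Order $X$ by inclusion and put $z\in x\circ y$ iff $Rxyz$. This is a frame, and in
the Boolean case it is discrete. Take the closed terms as values and put
$x\vDash P\bar t$ iff $P\bar t\in x$. By induction, $x\vDash\alpha$ iff
$\alpha\in x$ for every sentence $\alpha$: each witness needed for a connective or
a quantifier was supplied by one of the steps. Hence $\Gamma$ holds in this model
and the given sequent fails.
\end{proof}

A witness for associativity would be attached to four old nodes and would create
cycles, so this construction does not extend to \lf{BI}.

\section{Logics of Bunched Implications}\label{sec:bi}

\subsection{Valid Sequents and Rich Frames}

Fix $m\geq1$ and let $\bar v=(u_1,v_1,\dots,u_m,v_m)$ be variables of one sort. Let
$\mathsf Q\bar v$ be the prefix $\exists u_1\forall v_1\cdots\exists u_m\forall v_m$
and let $\mathsf Q^\partial\bar v$ be its dual
$\forall u_1\exists v_1\cdots\forall u_m\exists v_m$.

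\begin{defi}[The Sequents $\Phi_m$]
Let $\pp,\pq,\pr$ be nullary predicate symbols, and let $A,B,C$ be predicate
symbols applied to $\bar v$. Put
\begin{align*}
\lambda_m&=(\pp\wand\mathsf Q\bar v\,A)\land
\mathsf Q^\partial\bar v\,\big((\pp\wand B)\lor(C\wand\pr)\big),\\
\chi_m&=\forall\bar v\,\big(((A\land B)\wand\pq)\land((A\wand\pq)\lor C)\big).
\end{align*}
Then $\Phi_m$ is the sequent
$\lambda_m\vdash\chi_m\wand(\pr\lor(\pp\wand\pq))$. \qed
\end{defi}

\begin{lem}[cf.~\cite{Fin89}]\label{lem:valid}
$\Phi_m$ holds in every model on a frame that satisfies Suffixing.
\end{lem}

\begin{proof}
Otherwise there are $x\vDash\lambda_m$, $y\vDash\chi_m$ and $t\in x\circ y$ with
$t\nvDash\pr$, and there are $z\vDash\pp$ and $w\in t\circ z$ with $w\nvDash\pq$.
Take $s\in x\circ z$ with $w\in y\circ s$. Then $s\vDash\mathsf Q\bar v\,A$. Choose
values for $\bar v$ from left to right, taking the value of each $u_i$ from the
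existential quantifier at $s$ and the value of each $v_i$ from the existential
quantifier at $x$. For these values, $s\vDash A$ and
$x\vDash(\pp\wand B)\lor(C\wand\pr)$.

Since $w\in y\circ s$, we have $y\nvDash A\wand\pq$, and so $y\vDash C$. Since
$t\nvDash\pr$, it follows that $x\nvDash C\wand\pr$. Hence $x\vDash\pp\wand B$ and
$s\vDash B$. But $y\vDash(A\land B)\wand\pq$, so $w\vDash\pq$, a contradiction.
\end{proof}

We shall need a calculus to be sound only for the following frames.

\begin{defi}[Symmetric and Rich Frames]
A \emph{symmetric frame} is given by a set $X$, an element $e$, and a ternary
relation $T$ that is invariant under permuting its arguments, such that $Texy$ iff
$x=y$, and $Txxx$ for all $x$. We regard it as a discrete frame with $E=\{e\}$ and
$z\in x\circ y$ iff $Txyz$, and we write $X^+=X\setminus\{e\}$. It is \emph{rich} if
for each finite $Y\subseteq X^+$ there is $s\in X^+$ with $Txys$ for all
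$x,y\in Y\cup\{s\}$. \qed
\end{defi}

On a symmetric frame, $\alpha\wand\beta$ is equivalent to $\neg(\alpha*\neg\beta)$.

\begin{lem}\label{lem:rich}
Every rich frame is a BBI frame.
\end{lem}

\begin{proof}
Only associativity needs checking. Given $Txyt$ and $Ttzw$, we want $s$ with $Tyzs$
and $Txsw$. If $x$, $y$, $z$ or $w$ is $e$, take $s$ to be $w$, $z$, $y$ or $x$
respectively. Otherwise apply richness to $\{x,y,z,w\}$.
\end{proof}

\subsection{Pointer-Chasing Frames}

Let $\At$ be a countably infinite set of \emph{atoms} and let $G$ be its group of
permutations. For finite $F\subseteq\At$, let $G_F$ be the subgroup that fixes $F$
pointwise. An element of a $G$-set is \emph{supported} by $F$ if $G_F$ fixes it. A
$G$-set is \emph{nominal} if each of its elements has a finite support. We let $G$
act on subsets and on functions in the usual way.

\begin{defi}[Nominal Model]
Suppose that $G$ acts on a frame by automorphisms. A model on that frame is
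\emph{nominal} if each sort is a nominal set and the interpretation of each
function or predicate symbol has a finite support. \qed
\end{defi}

The worlds themselves need not have finite supports. If $F$ supports the symbols of
$\varphi$, then by induction
$\pi\Interp{\varphi(\bar d)}=\Interp{\varphi(\pi\bar d)}$ for all $\pi\in G_F$.

\begin{lem}\label{lem:nominal}
If every rule of a calculus is true in all nominal models on $\X$, then every
derivable sequent holds in all of them.
\end{lem}

\begin{proof}
Consider a nominal model and an instance of a rule, and fix values for the
parameters. Finite products of nominal sets are nominal, and the substituted terms
and formulas have finitely supported interpretations. So they define a nominal
model for the signature of the rule, in which the rule is true. Hence the instance
is true in the original model. Renaming and substitution also take sequents that
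hold to sequents that hold. Finally, any nominal model extends to the auxiliary
symbols of a derivation, using singletons, constant functions and empty predicates.
\end{proof}

Let $Z$ be the set of involutions $g$ of $\At$ with exactly one fixed point. Let
$\Xi$ be the set of pairs $\xi=(f,S)$ in which $f$ is an involution of $\At$ without
fixed points and $S$ contains exactly one atom from each pair $\{a,f(a)\}$. Put
$\bar\xi=(f,\At\setminus S)$.

A \emph{condition} is an involution $c$ of a finite set $\dom(c)\subseteq\At$, with
at most one fixed point. We identify functions with their graphs. The \emph{chase}
of $\xi=(f,S)$ along $c$ is the sequence
\[
a_1=\text{the fixed point of }c,\qquad a_{i+1}=c(f(a_i)),
\]
continued for as long as it is defined. Let
$\len(\xi,c)\in\mathbb N\cup\{\infty\}$ be its number of terms. The chase along
$g\in Z$ is defined in the same way and never stops. Put
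\[
L_m(\xi)=\{g\in Z\mid\text{the $m$th term of the chase of $\xi$ along $g$ lies in }S\}.
\]
Then $L_m(\xi)$ and $L_m(\bar\xi)$ partition $Z$.

\begin{defi}[Pointer-Chasing Frame]
The symmetric frame $\X_m$ has as its set $X$ of worlds the disjoint union of
$\{e,\wt,\wl\}$, $\Xi$ and $Z$. The relation $T$ holds of all triples from $X^+$
except for the permutations of
\[
(\wt,\xi,\eta)\ \text{ with }\eta\in\Xi\setminus\{\bar\xi\},\qquad
(\wl,\xi,w)\ \text{ with }w\in X^+\setminus L_m(\xi),
\]
where $\xi\in\Xi$. The group $G$ acts by automorphisms, fixing $e$, $\wt$ and $\wl$.
\qed
\end{defi}

This frame is not associative. We have $\wt\in\xi\circ\bar\xi$ and
$\wl\in\wt\circ\wl$, but $\xi\circ\wl=L_m(\xi)$ is disjoint from
$\bar\xi\circ\wl=L_m(\bar\xi)$. The sequent $\Phi_m$ detects this failure by
following the chase.

\begin{lem}\label{lem:refute}
$\Phi_m$ fails in a nominal model on $\X_m$.
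\end{lem}

\begin{proof}
Interpret the sort as $\At$. For $\bar a=(a_1,b_1,\dots,a_m,b_m)$ put
\begin{align*}
A(\bar a)&=\{g\in Z\mid g(a_1)=a_1\text{ and }g(b_i)=a_{i+1}\text{ for }i<m\},
&\pp&=\{\wl\},\\
B(\bar a)&=X\setminus A(\bar a), &\pq&=X\setminus\{\wl\},\\
C(\bar a)&=\{\eta\in\Xi\mid L_m(\eta)\cap A(\bar a)\neq\emptyset\},
&\pr&=X\setminus\{\wt\}.
\end{align*}
These interpretations have empty support. Fix $\xi=(f,S)$. The definition of $T$
gives
\begin{equation}\label{eq:facts}
\begin{aligned}
\xi\vDash\pp\wand B(\bar a)&\quad\text{iff}\quad L_m(\xi)\cap A(\bar a)=\emptyset,\\
\xi\vDash C(\bar a)\wand\pr&\quad\text{iff}\quad L_m(\bar\xi)\cap A(\bar a)=\emptyset,\\
\bar\xi\vDash A(\bar a)\wand\pq&\quad\text{iff}\quad \bar\xi\notin C(\bar a).
\end{aligned}
\end{equation}
Each $g\in Z$ satisfies $\mathsf Q\bar v\,A$: choose its fixed point as $a_1$ and
choose $a_{i+1}=g(b_i)$. So $\xi$ satisfies the first conjunct of $\lambda_m$. For
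the second, answer each $a_i$ with $b_i=f(a_i)$. The chase of $\xi$ along any
$g\in A(\bar a)$ then begins $a_1,\dots,a_m$. Hence $A(\bar a)$ misses
$L_m(\bar\xi)$ if $a_m\in S$, and misses $L_m(\xi)$ otherwise.
By~\eqref{eq:facts}, $\xi\vDash\lambda_m$.

Also $\bar\xi\vDash\chi_m$, by~\eqref{eq:facts} and because $A(\bar a)$ and
$B(\bar a)$ are disjoint. But $\wt\in\xi\circ\bar\xi$ does not satisfy $\pr$, and it
does not satisfy $\pp\wand\pq$ because $\wl\in\wt\circ\wl$.
\end{proof}

We must show that a fixed sound rule cannot detect the failure when $m$ is large.
For a condition $c$ and a finite $F\supseteq\dom(c)$, put
\[
[c,F]=\{g\in Z\mid g\cap(F\times F)=c\}.
\]

\begin{lem}\label{lem:orbit}
The set $[c,F]$ is a single $G_F$-orbit. If $\len(\xi,c)<m$, it meets $L_m(\xi)$.
\end{lem}

\begin{proof}
A member of $[c,F]$ is obtained by pairing each atom of $F\setminus\dom(c)$ with an
atom outside $F$, choosing a fixed point outside $F$ if $c$ has none, and pairing
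off the infinitely many remaining atoms. Such choices exist, and any two are
related by a permutation that fixes $F$ pointwise.

Let $\xi=(f,S)$ have chase $a_1,\dots,a_j$ along $c$, with $j<m$. Choose distinct
$a_{j+1},\dots,a_m$ in $S\setminus(F\cup f(F))$. These atoms and their $f$-partners
are all distinct and lie outside $F\cup f(F)$. If $j=0$, make $a_1$ a fixed point.
Pair $f(a_i)$ with $a_{i+1}$ for $\max(j,1)\leq i<m$. This is consistent with $c$,
since $f(a_j)\notin\dom(c)$ when $j>0$, and it adds nothing inside $F\times F$.
Complete the result to some $g\in[c,F]$ as above. Then $g\in L_m(\xi)$, because
$a_m\in S$.
\end{proof}

\begin{defi}[Forcing]
A condition $c$ \emph{forces} a finitely supported set $U$ of worlds, written
$c\Vdash U$, if $[c,F]\subseteq U$ for some finite $F\supseteq\dom(c)$. \qed
\end{defi}

The non-empty sets $[c,F]$ decrease as $F$ grows. By Lemma~\ref{lem:orbit}, if
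$c\Vdash U$ then $[c,F]\subseteq U$ for every $F\supseteq\dom(c)$ that supports $U$.
The next lemma says that choosing a witness for an existential quantifier need
advance a chase by only one step, however many atoms the witness involves.

\begin{lem}[One-Step Lemma]\label{lem:step}
Let $D$ be a nominal set, let $(U_d)_{d\in D}$ be a finitely supported family of
sets of worlds, let $c\Vdash\bigcup_dU_d$ and let $n\geq1$. There is a finite set
$\Sigma$ of conditions such that
\begin{enumerate}
\item each member of $\Sigma$ forces some $U_d$, and
\item for all $\xi_1,\dots,\xi_n\in\Xi$ there is $c'\in\Sigma$ with
$\len(\xi_i,c')\leq\len(\xi_i,c)+1$ for every $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F\supseteq\dom(c)$ support the family. Take $g\in[c,F]$ and $d$ with
$g\in U_d$, and take a finite $N$, disjoint from $F$, such that $F\cup N$ supports
$d$. Then $F\cup N$ supports $U_d$, so the condition $c_0=g\cap(F\cup N)^2$ forces
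$U_d$. Fix a set $N^*$ of $(n+1)(|F|+|N|)$ atoms outside $F$ and put
\[
\Sigma=\{\pi c_0\mid\pi\in G_F,\ \pi N\subseteq N^*\}.
\]
This set is finite, and (1) holds because $\pi c_0\Vdash U_{\pi d}$.

For (2), let $\xi_i=(f_i,S_i)$. Choose $|N|$ atoms from $N^*$ one at a time. At
each choice avoid the atoms already chosen, and avoid all $f_i$-partners of those
atoms and of the atoms in $F$. Fewer than $|N^*|$ atoms are excluded each time. The
resulting set $N'$ satisfies
\begin{equation}\label{eq:scatter}
f_i(N')\cap(F\cup N')=\emptyset\qquad(1\leq i\leq n).
\end{equation}
Take $\pi\in G_F$ with $\pi N=N'$ and put $c'=\pi c_0$. Then
$\dom(c')\subseteq F\cup N'$ and $c'\cap F^2=c$.

Suppose that the chase of $\xi_i$ along $c$ is $a_1,\dots,a_j$, and that its chase
along $c'$ has a further term $a_{j+1}$. We claim that $a_{j+1}\in N'$. If $j=0$,
then $a_1$ is a fixed point of $c'$ but not of $c$, so it is outside $F$. If $j>0$,
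then $a_j\in F$, so $f_i(a_j)\notin N'$ by~\eqref{eq:scatter}, and therefore
$f_i(a_j)\in F$. The pair $(f_i(a_j),a_{j+1})$ is in $c'$ but not in $c$, so again
$a_{j+1}\notin F$. This proves the claim. Now~\eqref{eq:scatter} gives
$f_i(a_{j+1})\notin\dom(c')$, and the chase stops.
\end{proof}

\subsection{Non-Finite Axiomatizability for (B)BI}

We deal first with propositional rules, in a slightly more general form that is
needed in Section~\ref{sec:sl}.

\begin{lem}\label{lem:prop}
Let $\rho$ be sound for rich frames and let $m\geq1$. Then $\rho$ is true in every
nominal model on $\X_m$ in which $G$ acts trivially on the sorts of $\rho$. In
particular, if $\rho$ is propositional then it is true in every nominal model on
$\X_m$.
\end{lem}

\begin{proof}
Let $F$ support the symbols of $\rho$. Then $F$ supports every set
$\Interp{\varphi(\bar d)}$ in the signature of $\rho$. Pick $g_0\in[\emptyset,F]$,
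and add to $T$ all permutations of the triples $(\wl,\xi,g_0)$ with $\xi\in\Xi$. The
new frame is rich, with $g_0$ as the witness for every finite set.

By Lemma~\ref{lem:orbit}, each new triple becomes an old one when $g_0$ is replaced
by a suitable member of its $G_F$-orbit. If $U$ and $V$ are supported by $F$, then
$U$, $V$ and the old set $U*V$ are unions of $G_F$-orbits. So $U*V$ is the same in
the two frames. It follows that each formula has the same denotation in both, and
$\rho$ is true in the new model.
\end{proof}

\begin{thm}[Limit Theorem]\label{thm:limit}
Let $\rho$ be sound for rich frames. For all sufficiently large $m$, the rule $\rho$
is true in every nominal model on $\X_m$.
\end{thm}

\begin{proof}
Suppose that for infinitely many $m$ there is a nominal model $\M_m$ on $\X_m$ in
which $\rho$ is false. We construct a model on a rich frame in which $\rho$ is false.

\medskip\noindent\emph{Step 1: the ultraproduct.}
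Expand $\M_m$ by three sorts: the conditions, the finite sets of conditions, and
$\mathbb N$ with the trivial action. Add symbols for the empty condition, zero,
successor and the number $m-1$. Add nullary predicates for $\{\wt\}$, $\{\wl\}$,
$\Xi$ and $Z$, together with the predicates
\begin{align*}
\Short(c,k)&=\{\xi\in\Xi\mid\len(\xi,c)+k<m\},\\
\Trace(\Sigma,k,\Sigma')&=\{\xi\in\Xi\mid\Sigma'=\{c\in\Sigma\mid\xi\in\Short(c,k)\}\}.
\end{align*}
The expanded model is still nominal. In the rest of the proof, `formula' means a
formula of bunched logic in the expanded signature.

Now view $\M_m$ as a classical many-sorted structure. It has an additional sort of
worlds, carrying $T$ and $e$, and each predicate has an additional argument for the
world. Include the membership relation between conditions and sets of conditions.
For each formula $\varphi$, include also the relation
$c\Vdash\Interp{\varphi(\bar d)}$ between $c$ and $\bar d$. This classical language
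is countable, and $x\vDash\varphi(\bar d)$ is definable in it uniformly in $m$.

Let $\M$ be a countable elementary substructure of a non-principal ultraproduct of
the $\M_m$. It is a model on a symmetric frame $(X,e,T)$, and $\rho$ is false in it.
Call the subsets $\Interp{\varphi(\bar d)}$ of $X$ \emph{definable}. They form a
countable Boolean algebra that is closed under $*$. The following statements hold
in $\M$ by \L o\'s's theorem, applied for each formula and each $n$ separately.
\begin{enumerate}
\item[(a)] $X^+$ is partitioned into the classes $\{\wt\}$, $\{\wl\}$, $\Xi$ and $Z$.
If $x,y\in X^+$ and $g\in Z$, then $Txyg$ holds unless one of $x,y$ is $\wl$ and the
other is in $\Xi$.
\item[(b)] Forcing depends only on the set that a formula defines. The empty
condition forces $Z$, and no condition forces the empty set.
\item[(c)] The number sort has elements $k_0,k_1,k_2,\dots$ with $k_i=k_{i+1}+1$ and
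$\Short(\emptyset,k_0)=\Xi$.
\item[(d)] If $c\Vdash U$ and $\xi\in\Short(c,k)$, then $T\wl\xi g$ for some $g\in U$.
\item[(e)] Let $U_d=\Interp{\varphi(d,\bar d')}$ with $\bar d'$ fixed, and let
$c\Vdash\bigcup_dU_d$. For each $k$ and each standard $n\geq1$ there is $\Sigma$ with
two properties. Each member of $\Sigma$ forces some $U_d$. For all
$\xi_1,\dots,\xi_n\in\Short(c,k+1)$ there is $c'\in\Sigma$ with
$\xi_1,\dots,\xi_n\in\Short(c',k)$.
\item[(f)] For fixed $\Sigma$ and $k$, the sets $\Trace(\Sigma,k,\Sigma')$ have union
$\Xi$. If $c\in\Sigma$, each of them is contained in or disjoint from $\Short(c,k)$.
\end{enumerate}
For (c), let $k_0$ be the value of the symbol for $m-1$, which is non-standard.
Statement (d) comes from Lemma~\ref{lem:orbit} and (e) from Lemma~\ref{lem:step}.

\medskip\noindent\emph{Step 2: the model of points.}
A \emph{cover} is a family $(\Interp{\varphi(d,\bar d')})_d$ with union $X$, where
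$\bar d'$ is fixed and $d$ ranges over a sort of values of $\M$. There are countably
many covers. A \emph{point} is a proper filter of definable sets that contains a
member of every cover. The formula $(v=0\land\varphi)\lor(v\neq0\land\neg\varphi)$
defines a cover, so every point is an ultrafilter. The formula
$(\exists v\,\varphi)\to\varphi$ also defines a cover, so a point contains
$\Interp{\exists v\,\varphi}$ iff it contains some $\Interp{\varphi(d)}$. Each world
$w$ determines a point $\hat w$, consisting of the definable sets that contain it.

For points $x,y,z$, put $\hat Txyz$ iff $T$ meets $U\times V\times W$ for all
$U\in x$, $V\in y$ and $W\in z$. Equivalently, $U*V\in z$ for all $U\in x$ and
$V\in y$. Since $\{e\}$ is definable, the points form a symmetric frame $\hat\X$
with unit $\hat e$. Define a model $\hat\M$ on it by keeping the sorts and functions
of $\M$ and putting $x\vDash P(\bar d)$ iff $\Interp{P(\bar d)}\in x$. We claim that
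for every formula
\begin{equation}\label{eq:truth}
x\vDash\varphi(\bar d)\text{ in }\hat\M\quad\text{iff}\quad
\Interp{\varphi(\bar d)}\in x .
\end{equation}
The atomic, Boolean and quantifier cases follow from what has been said, and $\wand$
is definable from $*$. For $*$, the implication from left to right is immediate.

Conversely, suppose that $U*V\in z$, and let $(W_d)_d$ be a cover. Then $U*V$ is the
union of the sets $(U\cap W_d)*V$, and this union is defined by an existential
formula. So $(U\cap W_d)*V\in z$ for some $d$. The same applies to the second factor.
Treating the covers in turn, we obtain descending sequences $(U_i)$ and $(V_i)$
below $U$ and $V$ with $U_i*V_i\in z$, each of which eventually lies inside a member
of any given cover. The $U_i$ and $V_i$ are non-empty, so they generate points
$x\ni U$ and $y\ni V$ with $\hat Txyz$. This proves~\eqref{eq:truth}.

By~\eqref{eq:truth}, and because each $\hat w$ is a point, the same sequents hold in
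$\M$ and in $\hat\M$. So $\rho$ is false in $\hat\M$.

\medskip\noindent\emph{Step 3: $\hat\X$ is rich.}
Let $Y$ be a finite set of points other than $\hat e$, and let $x_1,\dots,x_n$ be
those that contain $\Xi$. By enlarging $Y$ we may assume that $n\geq1$. Enumerate the
covers. We construct conditions $c_i$ and definable sets
$Z=U_0\supseteq U_1\supseteq\cdots$ such that $U_{i+1}$ lies inside a member of the
$i$th cover and
\[
c_i\Vdash U_i,\qquad \Short(c_i,k_i)\in x_j\quad(1\leq j\leq n).
\]
By (b) and (c) we can start with $c_0=\emptyset$.

Given $c_i$ and $U_i$, let $(W_d)_d$ be the $i$th cover. Apply (e) to the family
$(U_i\cap W_d)_d$, with $k=k_{i+1}$, to obtain $\Sigma$. By (f), $\Xi$ is defined by
$\exists\Sigma'\,\Trace(\Sigma,k_{i+1},\Sigma')$. Hence each point $x_j$ contains a
set $V_j=\Trace(\Sigma,k_{i+1},\Sigma_j)$. As $x_j$ is a proper filter, we can choose
$\xi_j\in V_j\cap\Short(c_i,k_i)$. By (e) there is $c_{i+1}\in\Sigma$ such that
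$\Short(c_{i+1},k_{i+1})$ contains every $\xi_j$. By (f) this set contains every
$V_j$, so it belongs to every $x_j$. Finally, $c_{i+1}$ forces one of the sets
$U_i\cap W_d$, and we take that set as $U_{i+1}$.

The sets $U_i$ are non-empty by (b), so they generate a point $s$, which contains
$Z$. Let $x,y\in Y\cup\{s\}$, $V\in x$ and $W\in y$. We must show that $T$ meets
$V\times W\times U_i$ for every $i$. We may shrink $V$ and $W$ so that each lies in
one of the four classes of (a). If these classes are $\Xi$ and $\{\wl\}$, say with
$V\subseteq\Xi$, then $x$ is some $x_j$. In that case choose
$\xi\in V\cap\Short(c_i,k_i)$ and apply (d). In all other cases (a) applies to any
members of $V$, $W$ and $U_i$. Thus $\hat Txys$, and $\hat\X$ is rich. This
contradicts the soundness of $\rho$.
\end{proof}

\begin{thm}[Non-Finite Axiomatizability]\label{thm:main}
Let $\Calc$ be an essentially finite calculus that is sound for rich frames. Then
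$\Calc$ derives only finitely many of the sequents $\Phi_m$. Consequently, if a class
of frames satisfies Suffixing and contains the rich frames, then no essentially
finite calculus is sound and complete for its store models. This applies to the BI
frames and to the BBI frames.
\end{thm}

\begin{proof}
Let $m$ be large enough for Theorem~\ref{thm:limit} to apply to each of the finitely
many non-propositional rules of $\Calc$. Together with Lemma~\ref{lem:prop}, this
makes every rule of $\Calc$ true in all nominal models on $\X_m$. By
Lemmas~\ref{lem:nominal} and~\ref{lem:refute}, $\Phi_m$ is not derivable. The
remaining statements follow from Lemmas~\ref{lem:valid} and~\ref{lem:rich}.
\end{proof}

\begin{rem}[Higher Types]
The finitely supported functions between two nominal sets form a nominal set, and
so do the finitely supported sets of worlds. Using the latter for the type of
assertions, nominal models interpret the function types and the quantification over
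assertions of higher-order \lf{BBI}~\cite{BBT05}. The proof of
Lemma~\ref{lem:nominal} needs only that the substituted types are non-empty nominal
sets. So Theorem~\ref{thm:main} remains true if derivations are carried out in
higher-order \lf{BBI} and the first-order rules of $\Calc$ are instantiated at
arbitrary simple types. \qed
\end{rem}

\section{Separation Logic}\label{sec:sl}

Models of memory have a deterministic composition, and rich frames do not. We now
show that passing to models of memory does not remove the obstruction.

\subsection{Permission Heaps and Weighted Frames}

Let $\mathbb S$ be the countable atomless Boolean algebra. It is the algebra of tree
shares of Dockins et al.~\cite{DHA09}. Fix a non-empty set $\mathrm{Val}$.

\begin{defi}[Permission Heaps]
A \emph{permission heap} is a finite partial function from $\mathbb N$ to
$\mathrm{Val}\times(\mathbb S\setminus\{0\})$. Two heaps can be composed if at each
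common location they have the same value and disjoint shares, and composition joins
the shares. With the empty heap as unit, this is a BBI frame $\Heap$. \qed
\end{defi}

For a discrete commutative frame $\mathcal Y$, put $x\sqsubseteq y$ iff
$y\in x\circ x'$ for some $x'$, and let
$\mathcal Y_\sqsubseteq=(Y,\sqsubseteq,\circ,Y)$. The BI frame $\Heap_\sqsubseteq$
gives the intuitionistic reading of assertions about permission heaps.

A \emph{morphism} of discrete commutative frames is a map $\theta$ with the following
properties (cf.~\cite{DP19}).
\begin{enumerate}
\item $x\in E$ iff $\theta x\in E'$, and $z\in x\circ y$ implies
$\theta z\in\theta x\circ\theta y$.
\item If $\theta z\in x'\circ y'$, then $z\in x\circ y$ for some preimages $x,y$ of
$x',y'$.
\item If $z'\in\theta x\circ y'$, then $z\in x\circ y$ for some preimages $y,z$ of
$y',z'$.
\end{enumerate}
If $\theta$ is surjective, then $\theta^{-1}$ is injective and preserves all
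connectives, unions and intersections. So a rule that is sound for the domain of
$\theta$ is sound for its image.

\begin{defi}[Weighted Frame]
Let $\X$ be a symmetric frame and let $K$ be an ordered field. The discrete frame
$\X^K$ has worlds $\{(0,e)\}\cup(K_{>0}\times X^+)$ and unit $(0,e)$. Among these
worlds, $(k,z)\in(k_1,x)\circ(k_2,y)$ iff $k=k_1+k_2$ and $Txyz$. We call $k$ the
\emph{weight} of $(k,z)$. \qed
\end{defi}

Let $\mathcal B$ be the countably infinite group of exponent $2$, regarded as a BBI
frame. The next proof adapts the step-by-step representation of relation algebras
with a flexible atom~\cite{Com84}.

\begin{lem}[Representation Lemma]\label{lem:rep}
If $\X$ is a countable rich frame and $K$ is a countable ordered field, then there
are surjective morphisms $\Heap\to\X^K$ and $\mathcal B\to\X$.
\end{lem}

\begin{proof}
We construct a countable Boolean ring $B$ with addition $+$, a finitely additive
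$\mu:B\to K$ that is positive on non-zero elements, and a colouring $\kappa:B\to X$,
with the following properties.
\begin{enumerate}
\item[(i)] $\kappa(h)=e$ iff $h=0$, and $T$ holds of
$\kappa(h),\kappa(h'),\kappa(h+h')$ for all $h,h'$.
\item[(ii)] If $x,y\in X^+$, $Txy\kappa(h)$ and $k>0$, then there is $u$ disjoint
from $h$ with $\mu(u)=k$, $\kappa(u)=x$ and $\kappa(u+h)=y$.
\item[(iii)] If in addition $k<\mu(h)$, then there is also $u\leq h$ satisfying these
three equations.
\end{enumerate}
The ring is the union of a chain of finite rings $B_n$ that satisfy (i), starting
from $\{0\}$. Regard $B_n$ as the power set of a finite set of weighted cells. At each
stage we meet one instance of (ii) or (iii), scheduling them so that all are
eventually met. For (ii), add a new cell $u$ of weight $k$. For (iii), cut each cell
of $h$ in two, giving the first part the fraction $k/\mu(h)$ of its weight, and let
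$u$ be the union of the first parts.

In both cases $u$ and $u+h$ are new. Colour them $x$ and $y$; if $h=0$ this is
consistent, since then $x=y$. Give all other new elements a colour $s$ supplied by
richness for the colours in $X^+$ used so far. To check (i), consider a triple with
sum $0$. If one member is $0$, the other two are equal and $T$ holds. Otherwise the
members are distinct and non-zero. If one of them is a new element other than $u$ and
$u+h$, then $T$ holds by the choice of $s$. If not, then since $B_n$ is a subgroup,
the triple lies in $B_n$ or is $\{u,u+h,h\}$, and $T$ holds by assumption.

By (i) and (ii), $\kappa$ is a morphism from $(B,+)\cong\mathcal B$ to $\X$. By
(i)--(iii), $(\mu,\kappa)$ is a morphism to $\X^K$ from $B$ under disjoint union. In
both cases the conditions that involve the unit are met by the element $0$, and
surjectivity is (ii) with $h=0$ and $x=y$.

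Taking $x=y=\kappa(h)$ in (ii) and (iii) shows that $B$ has no greatest element and no
minimal non-zero element. Choose a strictly increasing cofinal sequence in $B$,
starting at $0$. Below each difference of consecutive terms lies a countable atomless
Boolean algebra. So $B$ is isomorphic to the ring of maps $\mathbb N\to\mathbb S$ that
are non-zero at finitely many locations. Forgetting values is a surjective morphism
from $\Heap$ to this ring under disjoint union, and we compose it with $(\mu,\kappa)$.
\end{proof}

\subsection{Non-Finite Axiomatizability for Separation Logic}

Let $G$ act on $\X_m^{\mathbb Q}$ by fixing the weights.

\begin{lem}\label{lem:weighted}
Let $\rho$ be sound for $\Heap$. Then $\rho$ is true in every nominal model on
$\X_m^{\mathbb Q}$ for all sufficiently large $m$. If $\rho$ is propositional, this
holds for all $m$.
\end{lem}

\begin{proof}
We move the weights into the store. Add a sort with symbols $0,1,+,\cdot,\max$, and
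give each predicate symbol one more argument, of the new sort. The order on this sort
is defined by equations involving $\max$. Put
$\delta(k)=(k=0\land\mtop)\lor(k>0\land\neg\mtop)$. Define formulas
$\varphi^\sharp(k)$ by $(P\bar t)^\sharp(k)=P(k,\bar t)$, $(\mtop)^\sharp(k)=(k=0)$ and
\begin{align*}
(\alpha*\beta)^\sharp(k)&=\exists k_1k_2\,\big(k=k_1+k_2\land
((\delta(k_1)\land\alpha^\sharp(k_1))*(\delta(k_2)\land\beta^\sharp(k_2)))\big),\\
(\alpha\wand\beta)^\sharp(k)&=\forall k_1\,\big((\delta(k_1)\land\alpha^\sharp(k_1))
\wand(\delta(k+k_1)\to\beta^\sharp(k+k_1))\big).
\end{align*}
The translation fixes equations and commutes with the additive connectives and the
quantifiers. Form $\rho^\sharp$ by replacing each sequent $\alpha\vdash\beta$ of $\rho$
with $\delta(k)\land\alpha^\sharp(k)\vdash\beta^\sharp(k)$, and adding a premise which
says that the new sort is an ordered field.

Consider a model on a symmetric frame $\X$ in which the new sort is an ordered field
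$K$. It induces a model on $\X^K$ such that, by induction, a world $(k,x)$ satisfies
$\varphi$ iff $x\vDash\varphi^\sharp(k)$. So $\rho^\sharp$ is true in the first model
iff $\rho$ is true in the second. By Lemma~\ref{lem:rep}, $\rho^\sharp$ is therefore
true in all countable models on rich frames. Richness and the truth of a rule are
first-order properties, so $\rho^\sharp$ is sound for rich frames by the
L\"owenheim--Skolem theorem.

Every nominal model on $\X_m^{\mathbb Q}$ is induced by a nominal model on $\X_m$ in
which the new sort is $\mathbb Q$ with the trivial action. Now apply
Theorem~\ref{thm:limit} to $\rho^\sharp$. If $\rho$ is propositional, the new sort is
the only sort of $\rho^\sharp$, and Lemma~\ref{lem:prop} applies.
\end{proof}

\begin{thm}[Non-Finite Axiomatizability for Heaps]\label{thm:heaps}
An essentially finite calculus that is sound for one of the frames $\Heap$,
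$\Heap_\sqsubseteq$ and $\mathcal B$ derives only finitely many of the sequents
$\Phi_m$.
\end{thm}

\begin{proof}
A calculus that is sound for $\mathcal B$ is sound for rich frames, by
Lemma~\ref{lem:rep} and the L\"owenheim--Skolem theorem. So
Theorem~\ref{thm:main} applies to it.

For $\Heap$, by Lemmas~\ref{lem:nominal} and~\ref{lem:weighted} it is enough to refute
$\Phi_m$ in a nominal model on $\mathcal Y=\X_m^{\mathbb Q}$. For a set $U$ of worlds
of $\X_m$ and $k>0$, let $U^{(k)}$ consist of the worlds $(k,x)$ with $x\in U\cap X^+$
and all worlds of weight greater than $k$. This operation preserves non-empty unions
and intersections. For $j>0$ and $x\in X^+$,
\[
(j,x)\in U^{(k)}\wand V^{(j+k)}\quad\text{iff}\quad
(x\circ y)\cap X^+\subseteq V\text{ for all }y\in U\cap X^+.
\]
Take the sets of Lemma~\ref{lem:refute}, and interpret the predicate symbols as
\[
\pp^{(1)},\quad C(\bar a)^{(1)},\quad A(\bar a)^{(2)},\quad B(\bar a)^{(2)},\quad
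\pr^{(2)},\quad \pq^{(3)}.
\]
Then $(1,\xi)\vDash\pp\wand\mathsf Q\bar v\,A$ and
$(1,\bar\xi)\vDash(A(\bar a)\land B(\bar a))\wand\pq$, and~\eqref{eq:facts} holds with
$(1,\xi)$ and $(1,\bar\xi)$ on the left. As before, $(1,\xi)\vDash\lambda_m$ and
$(1,\bar\xi)\vDash\chi_m$. Their composite $(2,\wt)$ fails $\pr$, and it fails
$\pp\wand\pq$ because $(3,\wl)\in(2,\wt)\circ(1,\wl)$.

For $\Heap_\sqsubseteq$ we use $\mathcal Y_\sqsubseteq$. Since no $L_m(\xi)$ is empty,
any two members of $X^+$ lie in a $T$-triple with a third. So any two worlds of
$\mathcal Y$ have a composite, and $x\sqsubseteq y$ iff $x=y$ or $y$ has greater weight.
Let $U$ and $V$ be upsets. If $z\in x\circ y$, then every world heavier than $z$ lies in
$x'\circ y$ for some $x'$ heavier than $x$, so $U*V$ is an upset. If $x\in U\wand V$ and
$y\in U$, then $V$ contains a composite of $x$ and $y$, and hence every heavier world. So
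$U\wand V$ is an upset. Thus $\mathcal Y_\sqsubseteq$ is a frame.

We now use a modal translation, as in~\cite{IO01}. Form $\rho^\flat$ from $\rho$ by
replacing $P\bar t$ with $P\bar t*\top$, $\mtop$ with $\top$, and $\alpha\to\beta$ with
$\top\wand(\alpha\to\beta)$. A translated formula denotes, in a model on $\Heap$ or
$\mathcal Y$, what the original denotes on $\Heap_\sqsubseteq$ or
$\mathcal Y_\sqsubseteq$ when the predicates are closed upwards. So if $\rho$ is sound
for $\Heap_\sqsubseteq$, then $\rho^\flat$ is sound for $\Heap$. By
Lemma~\ref{lem:weighted}, $\rho$ is true in all nominal models on
$\mathcal Y_\sqsubseteq$ for large $m$, and for all $m$ if it is propositional. The sets
$U^{(k)}$ are upsets, and $\Phi_m$ contains neither $\to$ nor $\mtop$. So the refutation
above is also a refutation on $\mathcal Y_\sqsubseteq$, and Lemma~\ref{lem:nominal}
completes the proof.
\end{proof}

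\begin{cor}
If a class of BI frames contains $\Heap$, $\Heap_\sqsubseteq$ or $\mathcal B$, then no
essentially finite calculus is sound and complete for its store models. \qed
\end{cor}

The frame $\Heap$ is partial deterministic and cancellative, has a single indivisible
unit, and satisfies disjointness, divisibility and cross split. The corollary therefore
covers the class of BBI frames defined by any selection from these properties, which are
the ones listed in~\cite{BV14} and~\cite[Section~5.3]{DP19}.

\section{Multiplicative Extensions and Relevant Logics}\label{sec:ext}

\subsection{Further Bunched Logics}

The logics of~\cite[Section~6]{DP19} are interpreted on (B)BI frames with more structure.
This is an involution for \lf{DMBI} and \lf{CBI}, a second composition and a set $U$ for
\lf{Bi(B)BI}, a sequential composition for \lf{CKBI}, and an accessibility relation for
\lf{SML}. Store models and calculi are defined for them as before.

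\begin{cor}
No essentially finite calculus is sound and complete for the store models of \lf{DMBI},
\lf{CBI}, \lf{CKBI}, \lf{SML}, or \lf{Bi(B)BI} with any set of the sub-classical axioms
of~\cite{DP19}.
\end{cor}

\begin{proof}
Expand a rich frame by taking the involution and the accessibility relation to be the
identity, each further composition to be $\circ$, and $U=E$. The frame conditions of these
logics then follow from the symmetry of $T$, the unit law, $Txxx$ and associativity. The
new connectives become definable. Multiplicative negation, falsum, disjunction and
subtraction are $\neg\alpha$, $\neg\mtop$, $\neg(\neg\alpha*\neg\beta)$ and
$\alpha*\neg\beta$. Sequential composition and its residuals are $*$ and $\wand$, and
$\Diamond\alpha$ is $\alpha$. Unfolding these definitions turns a sound calculus into one
that is sound for rich frames and derives at least the same sequents $\Phi_m$. Apply
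Theorem~\ref{thm:main} and Lemma~\ref{lem:valid}.
\end{proof}

\subsection{Quantified Relevant Logics}

The relevant language has $\land,\lor,\forall,\exists$, a negation $\sim$, and an
implication that we continue to write as $\wand$. A Routley--Meyer frame
\cite{RM73,RPMB82} has a ternary relation $Rxyz$, which is our $z\in x\circ y$, a set $E$
of normal worlds, and an involution $x\mapsto x^-$. Its order is given by
$x\preccurlyeq y$ iff $Rexy$ for some $e\in E$. We have $x\vDash{\sim}\alpha$ iff
$x^-\nvDash\alpha$, and a formula is true in a model if it holds at all normal worlds.
The constant-domain models are the store models on these frames.

The frames for \lf{TW}, \lf{T}, \lf{E}, \lf{RW}, \lf{R} and \lf{KR} satisfy Suffixing.
The frames for \lf{KR} are the associative symmetric frames, with $x^-=x$, and they are
frames for each of the other five logics~\cite{ABD92}.

\begin{cor}[Constant-Domain Relevant Logics]\label{cor:relevant}
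Let a class of Routley--Meyer frames satisfy Suffixing and contain the frames for
\lf{KR}. The formulas true in all its constant-domain models cannot be axiomatized by
finitely many axiom schemes and finitely many rule schemes that preserve truth in each
model. In particular, no extension of \lf{RQ}, \lf{EQ} or \lf{TQ} by finitely many axiom
schemes is sound and complete for its constant-domain semantics.
\end{cor}

\begin{proof}
In such an axiomatization, read each formula $\alpha$ as the sequent $\mtop\vdash\alpha$
and read $\sim$ as $\neg$. Add the propositional rule that passes from
$\mtop\vdash\pp\wand\pq$ to $\pp\vdash\pq$. By Lemma~\ref{lem:rich}, the result is a
finite calculus that is sound for rich frames. By Lemma~\ref{lem:valid}, each formula
$\lambda_m\wand(\chi_m\wand(\pr\lor(\pp\wand\pq)))$ is valid. So the calculus derives
every $\Phi_m$, contrary to Theorem~\ref{thm:main}.
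\end{proof}

The proof is unchanged if fusion, the constants $\mtop,\top,\bot$ or Boolean negation are
added to the language.

The frames for the basic relevant logic \lf{B}~\cite{RPMB82} need not satisfy Suffixing.
They are required only to make $\preccurlyeq$ a preorder that is suitably respected by $R$
and reversed by the involution. Let \lf{BQ} be \lf{B} with the rule of generalization, the
axioms $\forall v\,\alpha\wand\alpha[t/v]$ and $\alpha[t/v]\wand\exists v\,\alpha$, and the
laws~\eqref{eq:cd} and~\eqref{eq:wand} read as implications. Its language has no equality.

\begin{thm}[Constant-Domain Completeness for BQ]\label{thm:bq}
The theorems of \lf{BQ} are exactly the formulas true in all constant-domain models on
frames for \lf{B}.
\end{thm}

\begin{proof}
Soundness is routine. For completeness, let $\alpha\vdash\beta$ mean that
$\alpha\wand\beta$ is a theorem. As there is no $\top$ or $\bot$, we count the empty set
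and the set of all sentences as filters, ideals and theories. Then
Lemmas~\ref{lem:updown} and~\ref{lem:lift} hold with the same proofs, omitting the check of
properness and any conjunct or disjunct drawn from an empty set. Apart from the quantifier
laws, those proofs use only distributivity, the monotonicity rules for $\wand$, and the
axioms
\[
(\alpha\wand\beta)\land(\alpha\wand\gamma)\vdash\alpha\wand(\beta\land\gamma),\qquad
(\alpha\wand\gamma)\land(\beta\wand\gamma)\vdash(\alpha\lor\beta)\wand\gamma .
\]
If $\alpha\wand\beta\notin x$, then $x$, the filter generated by $\alpha$ and the ideal
generated by $\beta$ are compatible. So the maximality argument of Lemma~\ref{lem:lift}
provides theories $y\ni\alpha$ and $z\not\ni\beta$ with $Rxyz$. Put
$x^-=\{\alpha\mid{\sim}\alpha\notin x\}$. This is an involution on theories, and it
commutes with lifting.

Given a sentence $\varphi$ that is not a theorem, choose a theory that contains all
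theorems and omits $\varphi$. Run the construction of Theorem~\ref{thm:lgl} from it, with
one more kind of step: to a node labelled $x$, attach a new node labelled $x^-$. We obtain
a set $X$ of theories, closed under the involution, on which $x\vDash\alpha$ iff
$\alpha\in x$. The final label $o$ of the first node contains the universal closure of
each theorem, and hence every sentence $\alpha\wand\alpha$. So $Royz$ implies
$y\subseteq z$.

To obtain a frame for \lf{B}, we adjoin a base world as in the simplified semantics of
Priest \& Sylvan~\cite{PS92}. Add two worlds $e$ and $e^-$, exchanged by the involution,
which satisfy the same atomic sentences as $o$ and $o^-$. Add the triples $Rexx$ for all
worlds $x$, and add $Re^-yz$ whenever $Ro^-yz$. Put $E=\{e\}$. The induced order is
equality, so this is a frame for \lf{B}, and satisfaction at the old worlds is unchanged.

By simultaneous induction, $e\vDash\alpha$ implies $\alpha\in o$, and $\alpha\in o^-$
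implies $e^-\vDash\alpha$. Negation exchanges the two claims, and the lattice and
quantifier cases are immediate. The worlds $e^-$ and $o^-$ satisfy the same implications.
Finally, suppose that $e\vDash\alpha\wand\beta$, $Royz$ and $\alpha\in y$. Then
$\beta\in y\subseteq z$, which shows that $\alpha\wand\beta\in o$. Hence
$e\nvDash\varphi$.
\end{proof}

\section{Conclusions and Further Work}\label{sec:concl}

For the layered graph logics and for \lf{BQ}, the constant-domain axiom closes the gap
between the usual calculi and store models. For \lf{BI}, \lf{BBI} and the principal
relevant logics, no finite set of first-order schemes closes it. So the generality of
indexed frames, and of the semantics of Fine and of Mares \& Goldblatt, cannot be traded
for a few extra axioms.

We mention three questions. First, our theorems do not cover the single frame of finite
heaps without permissions. Its first-order theory with the points-to predicate is not
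recursively enumerable~\cite{CYO01}, but we do not know whether its logic of arbitrary
predicates is finitely axiomatizable over its propositional laws. Second, the relevant
logics outside our two results remain to be classified. These include \lf{RM} and the
logics that have conjunctive syllogism but lack suffixing. Third, Theorem~\ref{thm:main}
leaves room for rules that introduce a fresh predicate symbol. A natural candidate for
Separation Logic would record the current extension of an assertion in a fresh predicate
that does not depend on the heap. We do not know whether that rule makes first-order
\lf{BBI} complete for store models.

\begin{thebibliography}{99}\small

\bibitem{ABD92} A.~R. Anderson, N.~D. Belnap and J.~M. Dunn. \emph{Entailment: The Logic
of Relevance and Necessity}, volume~II. Princeton University Press, 1992.

\bibitem{BBT05} B.~Biering, L.~Birkedal and N.~Torp-Smith. BI hyperdoctrines and
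higher-order separation logic. In \emph{Proc.\ ESOP}, 2005.

\bibitem{BV14} J.~Brotherston and J.~Villard. Parametric completeness for separation
theories. In \emph{Proc.\ POPL}, 2014.

\bibitem{CYO01} C.~Calcagno, H.~Yang and P.~O'Hearn. Computability and complexity results
for a spatial assertion language for data structures. In \emph{Proc.\ FSTTCS}, 2001.

\bibitem{Com84} S.~D. Comer. Combinatorial aspects of relations. \emph{Algebra
Universalis}, 18, 1984.

\bibitem{Cre95} M.~J. Cresswell. Incompleteness and the Barcan formula. \emph{Journal of
Philosophical Logic}, 24, 1995.

\bibitem{DP19} S.~Docherty and D.~Pym. Stone-type dualities for separation logics.
\emph{Logical Methods in Computer Science}, 15(1:27), 2019.

\bibitem{DHA09} R.~Dockins, A.~Hobor and A.~W. Appel. A fresh look at separation algebras
and share accounting. In \emph{Proc.\ APLAS}, 2009.

\bibitem{Fin88} K.~Fine. Semantics for quantified relevance logic. \emph{Journal of
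Philosophical Logic}, 17, 1988.

\bibitem{Fin89} K.~Fine. Incompleteness for quantified relevance logics. In J.~Norman and
R.~Sylvan, editors, \emph{Directions in Relevant Logic}. Kluwer, 1989.

\bibitem{HT16} Z.~H\'ou and A.~Tiu. Completeness for a first-order abstract separation
logic. arXiv:1608.06729, 2016.

\bibitem{IO01} S.~Ishtiaq and P.~O'Hearn. BI as an assertion language for mutable data
structures. In \emph{Proc.\ POPL}, 2001.

\bibitem{Jip04} P.~Jipsen. A note on complex algebras of semigroups. In \emph{Relational
and Kleene-Algebraic Methods in Computer Science}, LNCS 3051. Springer, 2004.

\bibitem{MG06} E.~D. Mares and R.~Goldblatt. An alternative semantics for quantified
relevant logic. \emph{Journal of Symbolic Logic}, 71(1):163--187, 2006.

\bibitem{Mon64} J.~D. Monk. On representable relation algebras. \emph{Michigan
Mathematical Journal}, 11, 1964.

\bibitem{NW93} N.~Nisan and A.~Wigderson. Rounds in communication complexity revisited.
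\emph{SIAM Journal on Computing}, 22, 1993.

\bibitem{OP99} P.~O'Hearn and D.~Pym. The logic of bunched implications. \emph{Bulletin
of Symbolic Logic}, 5(2), 1999.

\bibitem{PS84} C.~H. Papadimitriou and M.~Sipser. Communication complexity. \emph{Journal
of Computer and System Sciences}, 28, 1984.

\bibitem{Pit13} A.~M. Pitts. \emph{Nominal Sets: Names and Symmetry in Computer Science}.
Cambridge University Press, 2013.

\bibitem{PS92} G.~Priest and R.~Sylvan. Simplified semantics for basic relevant logics.
\emph{Journal of Philosophical Logic}, 21, 1992.

\bibitem{RS50} H.~Rasiowa and R.~Sikorski. A proof of the completeness theorem of G\"odel.
\emph{Fundamenta Mathematicae}, 37, 1950.

\bibitem{Res05} G.~Restall. Constant domain quantified modal logics without Boolean
negation. \emph{Australasian Journal of Logic}, 3:45--62, 2005.

\bibitem{Rey02} J.~C. Reynolds. Separation logic: a logic for shared mutable data
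structures. In \emph{Proc.\ LICS}, 2002.

\bibitem{Rou80} R.~Routley. Problems and solutions in the semantics of quantified relevant
logics~I. In \emph{Mathematical Logic in Latin America}. North-Holland, 1980.

\bibitem{RM73} R.~Routley and R.~K. Meyer. The semantics of entailment. In H.~Leblanc,
editor, \emph{Truth, Syntax and Modality}. North-Holland, 1973.

\bibitem{RPMB82} R.~Routley, V.~Plumwood, R.~K. Meyer and R.~T. Brady. \emph{Relevant
Logics and Their Rivals}, volume~1. Ridgeview, 1982.

\bibitem{SS90} V.~Shehtman and D.~Skvortsov. Semantics of non-classical first order
predicate logics. In P.~Petkov, editor, \emph{Mathematical Logic}. Plenum, 1990.

\bibitem{Tho70} R.~H. Thomason. Some completeness results for modal predicate calculi. In
K.~Lambert, editor, \emph{Philosophical Problems in Logic}. Reidel, 1970.

\end{thebibliography}
\end{document}
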